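\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{knowntheorem}{Theorem}
\renewcommand{\theknowntheorem}{\Alph{knowntheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Emph}[1]{\textbf{#1}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\isdef}{\coloneqq}
\newcommand{\Kurka}{K\r{u}rka}
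\DeclareMathOperator{\val}{val}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\title{Cellular automata, sandpiles and the failure\\ of dynamical dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every countable group that is not locally virtually cyclic carries a cellular automaton that is not sensitive, has no equicontinuity points, and is neither sensitive nor equicontinuous with respect to any fully supported Bernoulli measure. This strengthens a theorem of Barbieri, Garc\'ia-Ramos and Taati. It also settles a conjecture of Bitar: \Kurka's dichotomy holds exactly on the locally virtually cyclic groups. On finitely generated, recursively presented groups that are not virtually cyclic, the automaton can moreover be chosen without a single $\mu$-equicontinuity point, for all measures $\mu$ of finite energy at once.

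\medskip\noindent
\emph{Keywords:} cellular automata on groups, sensitivity, equicontinuity, sandpiles, percolation, word problem.

\smallskip\noindent
\emph{MSC2020:} \textit{Primary:} 37B15. \textit{Secondary:} 37A50, 20F65, 60K35.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Suppose that we watch a cellular automaton (CA) through a finite window. Does a finite part of the initial configuration determine everything we shall ever see? If, for some window, it never does, the CA is called sensitive. A configuration for which it does, whatever the window, is an equicontinuity point. Both notions have counterparts for an initial configuration drawn from a probability measure~$\mu$. All the definitions are recalled in Section~\ref{sec:prelim}.

On the line, two stable regions isolate whatever lies between them. This is the source of the following results of \Kurka~\cite{Kurka} and Gilman~\cite{Gilman}.

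\begin{knowntheorem}[One-dimensional dichotomies]
Every CA on $\ZZ$ is either sensitive or almost equicontinuous. For every Bernoulli measure $\mu$, it is either $\mu$-sensitive or $\mu$-equicontinuous.
\end{knowntheorem}

We say that a group satisfies \Emph{\Kurka's dichotomy} if the first statement holds for all CA on that group, and \Emph{Gilman's dichotomy} if the second does. Barbieri, Garc\'ia-Ramos and Taati~\cite{BGT} determined the groups of the second kind.

\begin{knowntheorem}[Groups satisfying Gilman's dichotomy]\label{thm:BGT}
Gilman's dichotomy holds on countable locally virtually cyclic groups. On any other countable group, some CA is neither sensitive nor equicontinuous with respect to the uniform Bernoulli measure.
\end{knowntheorem}

Their counterexample is an additive CA running on a percolation configuration. It violates the dichotomy in a limited way. It is $\mu$-equicontinuous when $\mu$ makes open bonds sufficiently rare, it has $\mu$-equicontinuity points for every fully supported~$\mu$, and it is almost equicontinuous. Whether these features can be avoided is asked in~\cite[Sections~6.3 and~6.4]{BGT}.

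Less is known about \Kurka's dichotomy. Sablik and Theyssier~\cite{ST} built a non-sensitive CA without equicontinuity points on~$\ZZ^2$, and Bitar~\cite[Conjecture~5.2.25]{Bitar} conjectured that there is one on every group that is not virtually cyclic. Recently, Audouard and Theyssier~\cite{AT} built one on the non-abelian free groups. They also proved that such examples pass to overgroups and that there are none on virtually $\ZZ$ groups. To our knowledge, the conjecture was open for groups containing neither $\ZZ^2$ nor the free group~$\FF_2$, among them the lamplighter group, the Baumslag--Solitar group $\mathrm{BS}(1,2)$ and the infinite finitely generated torsion groups.

\begin{question}
On which groups can a single CA violate \Kurka's dichotomy, and violate Gilman's dichotomy for all fully supported Bernoulli measures?
\end{question}

For torsion groups, even the existence of a $\mu$-sensitive CA is left open in~\cite[Section~6.1]{BGT}. Our starting point is therefore a new way of carrying information across an arbitrary group.

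\begin{example}[Driven sandpile CA]\label{ex:sandpile}
Let $S$ be a finite symmetric generating set of $\GG$ and let $k\isdef\abs{S}+1$. Each site $g$ has a \Emph{drive} $a_g\in\{0,1\}$, which never changes, and a \Emph{height} $z_g\in\{0,\dots,2k-1\}$. The site \Emph{fires} when $z_g\geq k$. The heights are updated by
\begin{equation}\label{eq:sandpile}
 z_g\ \longmapsto\ (z_g \bmod k)+a_g+\abs[\big]{\{s\in S: z_{gs}\geq k\}}\;.
\end{equation}
The frequency with which a site fires turns out to be a linear combination of all the drives, with strictly positive coefficients.
\end{example}

Combining this CA with suitable obstacles, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $\GG$ be a countable group that is not locally virtually cyclic. There is a CA $\varphi$ on $\GG$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi$ is not sensitive and has no equicontinuity points, and
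\item for every fully supported Bernoulli measure $\mu$, the CA $\varphi$ is neither $\mu$-sensitive nor $\mu$-equicontinuous.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
A countable group satisfies \Kurka's dichotomy if and only if it is locally virtually cyclic. In particular, the dichotomies of \Kurka\ and Gilman hold on the same groups.
\end{corollary}

This proves Bitar's conjecture for all finitely generated groups, and shows that for countable groups it is correct once the word ``locally'' is inserted. Under a computability assumption, which the lamplighter group, $\mathrm{BS}(1,2)$ and the first Grigorchuk group all satisfy, we prove more. Below, $C(x,F,\varphi)$ is the set of configurations that cannot be told apart from $x$ through the window~$F$.

\begin{theorem}\label{thm:main2}
Let $\GG$ be a countable group with a finitely generated, recursively presented subgroup that is not virtually cyclic. There is a non-sensitive CA $\varphi$ on $\GG$ with the following property. For every configuration $x$, there is a set $F\subseteq\GG$ with $\abs{F}\leq 2$ such that $\mu\big(C(x,F,\varphi)\big)=0$ for every measure $\mu$ of finite energy.

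In particular, for every fully supported Bernoulli measure $\mu$, the CA $\varphi$ is not $\mu$-sensitive and has no $\mu$-equicontinuity points.
\end{theorem}

Our constructions follow the plan of~\cite{ST}, which is also used in~\cite{AT}: arbitrarily large obstacles prevent sensitivity, and signals that go around them prevent equicontinuity. The difficulty is to enforce, by a local rule, that one can always go around. In a one-ended group we surround each obstacle with a connected wall. However, to know that a wall closes up is to know that certain words are trivial in the group. For recursively presented groups, the obstacle can carry a proof of this. For the remaining groups, we let the obstacle carry a translated copy of itself. Signals from far away can use the copy to expose a false wall, but can never damage a true one.

Section~\ref{sec:gilman} studies the sandpile and gives part~(ii) of Theorem~\ref{thm:main}. Obstacles are built in Section~\ref{sec:tapes}, and arbitrary one-ended groups are treated in Section~\ref{sec:kurka}. The proofs of the results above are completed in Section~\ref{sec:countable}.

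\section{Preliminaries}\label{sec:prelim}

We write $F\Subset\GG$ when $F$ is a finite subset of $\GG$, and $e$ for the identity element.

\subsection{Graphs and groups}

Whenever $\GG$ is finitely generated, we fix a finite symmetric generating set $S_0\ni e$ and put $S\isdef S_0^3$. Elements of $\GG$ are called \Emph{sites}. Sites $g$ and $h$ are \Emph{adjacent} if $h\in gS$. Paths and connected components refer to this relation, unless we prefix them with~$S_0$. A \Emph{ray} is an infinite self-avoiding path. Every site of an infinite connected set is the start of a ray in that set.

We pass from $S_0$ to $S$ because the cube of a finite connected graph is Hamiltonian-connected~\cite{Sekanina,Karaganis}. We need this in the following form.

\begin{knowntheorem}[Hamiltonian paths]\label{thm:cube}
Every finite $S_0$-connected set can be listed as a self-avoiding path that starts (or, if we prefer, ends) at any prescribed element.
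\end{knowntheorem}

A group is \Emph{locally virtually cyclic} if each of its finitely generated subgroups has a cyclic subgroup of finite index. A finitely generated group is \Emph{recursively presented} if the words in the generators that represent $e$ form a computably enumerable set. It is \Emph{one-ended} if the complement of each finite set has exactly one infinite $S_0$-component. The following is a standard consequence of Stallings' theorem on ends~\cite{Stallings}.

\begin{knowntheorem}[Ends]\label{thm:ends}
A finitely generated group that is not virtually cyclic is one-ended or contains $\FF_2$.
\end{knowntheorem}

\subsection{Sensitivity and equicontinuity}

Let $A$ be a finite alphabet. A \Emph{CA} on $\GG$ is a map $\varphi\colon A^\GG\to A^\GG$ of the form $\varphi(x)_g=f\big((x_{gv})_{v\in V}\big)$, where $V\Subset\GG$ is the \Emph{neighbourhood} and $f\colon A^V\to A$. A \Emph{pattern} is an element $w\in A^E$ with $E\Subset\GG$, and $[w]$ is the set of configurations extending it. The \Emph{trace} of $x$ on $F\Subset\GG$ is the sequence $(\varphi^t(x)_F)_{t\geq0}$. As in~\cite{BGT}, the \Emph{stability set} $C(x,F,\varphi)$ consists of the configurations with the same trace on $F$ as~$x$. A pattern $w$ \Emph{blocks} $F$ if all elements of $[w]$ have the same trace on~$F$.

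\begin{definition}
The CA $\varphi$ is \Emph{sensitive} if some $F\Subset\GG$ is blocked by no pattern. A configuration $x$ is an \Emph{equicontinuity point} if every $F\Subset\GG$ is blocked by a restriction of~$x$. The CA is \Emph{almost equicontinuous} if the set of these points is residual.
\end{definition}

\begin{definition}
Let $\mu$ be a probability measure on $A^\GG$. The CA $\varphi$ is \Emph{$\mu$-sensitive} if, for some $F\Subset\GG$, all the sets $C(x,F,\varphi)$ are $\mu$-null. A configuration $x$ is a \Emph{$\mu$-equicontinuity point} if $\mu\big(C(x,F,\varphi)\big)>0$ for all $F\Subset\GG$. The CA is \Emph{$\mu$-equicontinuous} if $\mu$-almost every $x$ is such a point.
\end{definition}

\begin{observation}\label{obs:support}
Let $\mu$ be fully supported. A CA that is not sensitive is not $\mu$-sensitive, and every equicontinuity point is a $\mu$-equicontinuity point.
\end{observation}

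\subsection{Measures and percolation}

A \Emph{Bernoulli measure} is the law of an i.i.d.\ configuration. We say that a probability measure $\mu$ on $A^\GG$ has \Emph{finite energy} if there is $\eta>0$ such that $\mu(x_g=a\mid x_{\GG\setminus\{g\}})\geq\eta$ almost surely, for all $g\in\GG$ and $a\in A$. No invariance is assumed. Fully supported Bernoulli measures have finite energy, and finite energy passes to the marginal on any set of sites.

Let $p_{\mathsf c}$ be the critical parameter of Bernoulli site percolation on the Cayley graph of $(\GG,S)$. If sites are kept independently with probability $p>p_{\mathsf c}$, then $e$ lies in an infinite component of kept sites with positive probability. Like the proof of Theorem~\ref{thm:BGT}, ours uses the theorem of Duminil-Copin, Goswami, Raoufi, Severo and Yadin~\cite{DGRSY}.

\begin{knowntheorem}[Non-trivial percolation threshold]\label{thm:pc}
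If $\GG$ is finitely generated and not virtually cyclic, then $p_{\mathsf c}<1$.
\end{knowntheorem}

\section{Gilman's dichotomy}\label{sec:gilman}

In Sections~\ref{sec:gilman}--\ref{sec:kurka}, the group $\GG$ is infinite and finitely generated.

\subsection{The driven sandpile CA}

An \Emph{environment} is a CA $\chi\colon B^\GG\to B^\GG$ together with a local rule that assigns to each $w\in B^\GG$ a set $N(w)\subseteq\GG$ of \Emph{closed} sites, such that $N(\chi(w))\subseteq N(w)$. We write
\[
 N_\infty(w)\isdef\bigcap_{t\geq0}N(\chi^t(w))\;.
\]
The \Emph{sandpile over $\chi$} is the CA on triples $(w,a,z)$ that applies $\chi$ to $w$, keeps $a$, sets $z_g$ to $0$ for $g\in N(w)$, and updates the other heights by~\eqref{eq:sandpile}.

The next lemma is a deterministic relative of Dhar's formula for the mean number of topplings in a sandpile~\cite{Dhar}. See~\cite{MRS} for dissipative sandpiles in infinite volume.

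\begin{lemma}[Firing frequencies]\label{lem:frequency}
For every initial configuration $(w,a,z)$, each site $g$ fires with a limiting frequency $f_g$, and
\[
 f_g=\sum_{h\in\GG}\gamma_w(g,h)\,a_h\;.
\]
The coefficients are non-negative, depend only on $N_\infty(w)$, and satisfy $\sum_h\gamma_w(g,h)\leq1$. Moreover, $\gamma_w(g,h)>0$ if $g$ and $h$ lie in the same component of $\GG\setminus N_\infty(w)$.
\end{lemma}

\begin{proof}
Let $n_g(t)$ be the number of times $g$ fires before time $t$. If $g\in N_\infty(w)$, then $n_g(t)\leq1$. Otherwise, \eqref{eq:sandpile} applies at $g$ from some time on. Summing it over time gives
\[
 k\,n_g(t)=t\,a_g+\sum_{s\in S}n_{gs}(t)+O_g(1)\;.
\]
Hence every limit point $f$ of $(n_g(t)/t)_{g\in\GG}$ in the compact space $[0,1]^\GG$ satisfies
\[
 f_g=0\quad\text{for }g\in N_\infty(w)\;,\qquad
 f_g=\frac1k\Big(a_g+\sum_{s\in S}f_{gs}\Big)\quad\text{for }g\notin N_\infty(w)\;.
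\]
The right-hand sides define a contraction of $\ell^\infty(\GG)$ with ratio $(k-1)/k$. The limit point is therefore unique. Iterating the contraction gives the formula with $\gamma_w(g,h)=\sum_{n\geq0}k^{-n-1}P_n(g,h)$, where $P_n(g,h)$ counts the paths of $n$ steps from $g$ to $h$ that avoid $N_\infty(w)$. The stated properties follow, since $\sum_hP_n(g,h)\leq(k-1)^n$.
\end{proof}

Let $I_g$ be the event that $g$ lies in an infinite component of $\GG\setminus N_\infty(w)$.

\begin{lemma}[Information from infinity]\label{lem:null}
Let $\varphi$ be the sandpile over an environment, and let $\mu$ have finite energy. Then $\mu\big(C(x,\{g\},\varphi)\cap I_g\big)=0$ for all $x$ and $g$. If $\mu(I_e)>0$, then $\varphi$ is not $\mu$-equicontinuous.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:noatom}
 \mu\big(\{f_g=r\}\cap I_g\big)=0\qquad\text{for every real }r\;.
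\end{equation}
Fix $n$. On $I_g$, the summable family $\gamma_w(g,\cdot)$ has infinitely many positive terms. So there are sites $h_1,\dots,h_n$ with $0<\gamma_w(g,h_{j+1})<\gamma_w(g,h_j)/2$ for $j<n$. Taking the first such tuple in a fixed enumeration, we split $I_g$ into countably many events that depend only on~$w$.

On one of these events, condition on the whole configuration except $a_{h_1},\dots,a_{h_n}$. Different values of these $n$ bits give different values of $f_g$, so at most one gives $f_g=r$. By finite energy, each bit takes a prescribed value with probability at most $1-\eta$ given all the other data, hence also given any part of them. Revealing the bits one by one shows that $f_g=r$ has conditional probability at most $(1-\eta)^n$. As $n$ is arbitrary, \eqref{eq:noatom} follows.

The function $f_g$ is constant on $C(x,\{g\},\varphi)$, which gives the first claim. For the second, let $R$ be the countable set of atoms of the law of $f_e$. By~\eqref{eq:noatom}, almost every $x\in I_e$ has $f_e(x)\notin R$. For such $x$, the set $C(x,\{e\},\varphi)$ is null.
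\end{proof}

Taking an environment without closed sites answers the question on torsion groups in~\cite[Section~6.1]{BGT}.

\begin{corollary}[Existence of sensitive CA]
On every infinite finitely generated group, the driven sandpile CA is sensitive with respect to every measure of finite energy.
\end{corollary}

\subsection{Connection with percolation}

We now look for closed sites that can enclose any finite region but are rare under \emph{every} Bernoulli measure. The point is that no i.i.d.\ source is likely to produce many different symbols in a prescribed order.

\begin{proposition}[One CA for all Bernoulli measures]\label{prop:bricks}
If $\GG$ is not virtually cyclic, there is an almost equicontinuous CA on $\GG$ that is not $\mu$-equicontinuous for any fully supported Bernoulli measure~$\mu$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:pc}, we can choose an integer $M$ with $\rho\isdef\abs{S}^2/M<1-p_{\mathsf c}$. Let $B\isdef S\times S\times\{1,\dots,M\}$ and let $\chi$ be the identity. We read $w_g=(\ell_g,r_g,c_g)$ as two pointers and a colour. A \Emph{brick} is a self-avoiding path $(g_1,\dots,g_M)$ such that
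\[
 \ell_{g_1}=r_{g_M}=e\;,\qquad g_ir_{g_i}=g_{i+1}\quad\text{and}\quad g_{i+1}\ell_{g_{i+1}}=g_i\quad\text{for }i<M\;.
\]
A brick is recovered from any of its sites by following the pointers, so distinct bricks are disjoint. A brick is \Emph{solid} if $c_{g_i}=i$ for all $i$. Let $N(w)$ be the union of the solid bricks, and let $\varphi$ be the sandpile over this environment.

Let $\mu$ be a fully supported Bernoulli measure, and condition on all the pointers. This fixes the bricks. The colours remain independent, and $c_g$ has a law $q(\cdot\mid\tau_g)$ that depends only on $\tau_g\isdef(\ell_g,r_g)$. The bricks are thus solid independently. By the inequality of arithmetic and geometric means, a given brick is solid with probability
\[
 \prod_{i=1}^Mq(i\mid\tau_{g_i})\leq\Big(\frac1M\sum_{i=1}^M\ \sum_{\tau\in S\times S}q(i\mid\tau)\Big)^M=\rho^M\;.
\]
The bound $\rho^M$ is the probability that all sites of the brick are deleted when sites are deleted independently with probability~$\rho$. Coupling brick by brick, we can therefore arrange that $N(w)$ consists of deleted sites. Since $1-\rho>p_{\mathsf c}$, we get $\mu(I_e)>0$. By Lemma~\ref{lem:null}, $\varphi$ is not $\mu$-equicontinuous.

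Next, take a pattern with non-empty domain $E$. The set $\GG\setminus E$ has finitely many $S_0$-components. Let $E'$ be the union of $E$ with the finite ones. In each infinite one $U$, choose a finite $S_0$-connected set that contains $U\cap E'S$ and whose size is a multiple of~$M$. By Theorem~\ref{thm:cube}, we can extend the pattern so that these sets are unions of solid bricks. Extend it further, so that it covers $E'S$ and determines $N(w)\cap E'S$. The heights on $E'S\setminus E'$ then vanish from time $1$ on, so the extended pattern blocks $E'\supseteq E$.

Hence, for each $F\Subset\GG$, the configurations having a restriction that blocks $F$ form a dense open set. Intersecting over $F$ shows that $\varphi$ is almost equicontinuous.
\end{proof}

This answers the second question of~\cite[Section~6.3]{BGT}, if ``non-trivial'' there is read as ``fully supported''.

\section{Tapes and obstacles}\label{sec:tapes}

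Bricks can enclose a region, and this is what produces equicontinuity points. To rule this out, we write each obstacle on a one-dimensional tape that checks its own content. The check has to work from an arbitrary initial state, and also on tapes that close up into cycles.

\subsection{Self-checking tapes}

A \Emph{tape automaton} over a finite alphabet $\Sigma$ consists of a finite set $Q$ of states, each with a \Emph{label} in $\Sigma\sqcup\{\square\}$, and a partial map
\[
 \delta\colon(Q\cup\{\bot\})\times Q\times(Q\cup\{\bot\})\to Q
\]
that preserves the label of its middle argument. It acts synchronously on non-empty finite words over $Q$, called \Emph{segments}, with $\bot$ standing for a missing neighbour. It also acts on cyclic words, called \Emph{cycles}. A segment or cycle is \Emph{immortal} if all its iterates are defined.

Cycles will be excluded by the following result of Kari~\cite{Kari92}.

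\begin{knowntheorem}[Deterministic aperiodic tiles]\label{thm:kari}
There is a finite set $\Theta$ of Wang tiles that tiles the plane, admits no doubly periodic tiling, and in which each tile is determined by its west and north colours.
\end{knowntheorem}

Write $\theta*\theta'$ for the tile, if there is one, that fits with $\theta$ to its west and $\theta'$ to its north. Reading tilings along diagonals, we see that the recursion
\begin{equation}\label{eq:tiles}
 \theta_i(t+1)=\theta_{i-1}(t)*\theta_i(t)\qquad(i\in\ZZ,\ t\geq0)
\end{equation}
has a solution. It has none that is periodic in $i$, because such a solution would be eventually periodic in $t$ and would give a doubly periodic tiling.

\begin{proposition}[Self-checking tapes]\label{prop:tape}
For every computably enumerable language $L\subseteq\Sigma^+$, there is a tape automaton with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
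\item All cells of an immortal cycle have label $\square$.
\item Every immortal segment is labelled $\square^mu$ with $m\geq1$ and $u\in L$, and every $u\in L$ occurs in this way.
\item Consider immortal segments labelled $\square^mu$ and $\square^{m'}u'$. If the cells carrying $u_i$ and $u'_j$ go through the same sequence of states, then $u_1\cdots u_i=u'_1\cdots u'_j$.
\end{enumerate}
\end{proposition}

The proof uses the usual encoding of derivations in Post's correspondence problem~\cite{Post}. It also represents numbers by frequencies, with bounded carries, much as in~\cite{Kari96}.

\begin{proof}
\emph{The static content.} Take an unrestricted grammar for $L$, with symbol set $\Gamma\supseteq\Sigma$ and axiom $Z$, and let $\#\notin\Gamma$. Each cell has a fixed type and a fixed pair $(\alpha,\beta)$ of words, as follows. Here $\varepsilon$ is the empty word.
\begin{center}
\begin{tabular}{ll}
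type & pair\\\hline
start & $(\varepsilon,Z\#)$\\
middle & $(\alpha,\beta)$ for a rule $\alpha\to\beta$, or $(c,c)$ for $c\in\Gamma\cup\{\#\}$\\
stop & $(\#,\varepsilon)$\\
belt & $(\varepsilon,\varepsilon)$\\
letter & $(\sigma,\varepsilon)$ for $\sigma\in\Sigma$
\end{tabular}
\end{center}
A letter cell has label $\sigma$, and all other cells have label $\square$. We leave $\delta$ undefined unless the types of consecutive cells, and of end cells, are compatible with the format
\[
 \text{start}\cdot\text{middle}^*\cdot\text{stop}\cdot\text{belt}^+\cdot\text{letter}^+\;.
\]
An immortal segment then has this format, and all cells of an immortal cycle have the same type.

In a segment of this format labelled $\square^mu$, the cells $(\#,\#)$ cut the middle part into blocks. Let $\alpha^{(j)}$ and $\beta^{(j)}$ be the concatenations of the first and second words in block $j$, so that $\beta^{(j)}$ is derivable from $\alpha^{(j)}$. The two concatenations over the entire segment are
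\begin{equation}\label{eq:post}
 \alpha^{(1)}\#\alpha^{(2)}\#\cdots\#\alpha^{(r)}\#u
 \qquad\text{and}\qquad
 Z\#\beta^{(1)}\#\cdots\#\beta^{(r)}\;.
\end{equation}
If they are equal, then $\alpha^{(1)}=Z$, $\alpha^{(j+1)}=\beta^{(j)}$ and $u=\beta^{(r)}$, so $u\in L$. Conversely, a derivation of $u\in L$ gives a middle part for which they are equal.

\emph{Comparing the two words.} Identify $\Gamma\cup\{\#\}$ with $\{1,\dots,\kappa-1\}$. Let $\val(c_1\cdots c_\ell)\in[0,1)$ be the number with base-$\kappa$ expansion $0.c_\ell\cdots c_1$. The map $\val$ is injective. Let the $i$th cell have first word $\alpha_i$, and put $\kappa_i\isdef\kappa^{\abs{\alpha_i}}$. The cell stores a bit $b_i$ and an integer carry $0\leq c_i<\kappa_i$, updated by Euclidean division:
\[
 \kappa_i\,b_i(t+1)+c_i(t+1)=c_i(t)+\kappa_i\val(\alpha_i)+b_{i-1}(t)\;,\qquad b_0\equiv0\;.
\]
This makes sense because the right-hand side is an integer in $[0,2\kappa_i-1]$. With $v_i\isdef\val(\alpha_1\cdots\alpha_i)$, we have $\kappa_iv_i=\kappa_i\val(\alpha_i)+v_{i-1}$, and so
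\[
 \kappa_i\big(b_i(t+1)-v_i\big)=\big(b_{i-1}(t)-v_{i-1}\big)+c_i(t)-c_i(t+1)\;.
\]
When we sum over an interval of times, the carries contribute at most $\kappa_i-1$ in absolute value. By induction on $i$, whatever the initial state,
\begin{equation}\label{eq:discrepancy}
 \Big\lvert\sum_{t\in I}\big(b_i(t)-v_i\big)\Big\rvert\leq1\qquad\text{for every finite interval }I\subseteq[i,\infty)\;.
\end{equation}

We run a second copy of this mechanism on the words $\beta_i$. The last cell has a counter with values in $\{-2,\dots,2\}$, to which it adds the difference of its two bits at each step. We leave $\delta$ undefined if the counter overflows. If the words in~\eqref{eq:post} differ, the two bits have different frequencies, and the counter overflows. If the words agree, we run the bits and carries alone for as many steps as there are cells, and take the result as the initial state, with the counter at~$0$. By~\eqref{eq:discrepancy}, it never overflows.

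This proves the first half of~(ii). It also proves~(iii). Indeed, the frequency of the first bit of a letter cell determines the concatenation of the first words up to that cell, and the part after the last $\#$ is the required prefix of~$u$.

\emph{Excluding cycles.} Each letter cell also stores a tile, updated by~\eqref{eq:tiles}. We leave $\delta$ undefined when the product is undefined. By Theorem~\ref{thm:kari}, no cycle of letter cells is immortal, which gives~(i). Each belt cell stores two tiles, one moving right and one moving left, and the tiles turn around at the ends of the belt. The first letter cell uses the right-moving tile of the last belt cell as its left input. A belt of $p$ cells can supply any $p$-periodic input.

Finally, let $u\in L$ have length $n$. In a solution of~\eqref{eq:tiles}, the tuple $(\theta_1(t),\dots,\theta_n(t))$ takes the same value at two times $t_1<t_2$. Give the letter cells this value, and let a belt of $t_2-t_1$ cells repeat $\theta_0(t_1),\dots,\theta_0(t_2-1)$. The tiles are then defined forever. Choosing the middle part, the bits, the carries and the counter as above gives an immortal segment, and completes~(ii).
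\end{proof}

\subsection{Laying tapes in a group}

From now on, $\Sigma\isdef S\times\{1,2,3\}\times2^S\times\{0,1\}$. The first three components of a letter are its \Emph{step}, its \Emph{sheet} and its set of \Emph{contacts}. If the last component is $1$, we speak of a \Emph{core letter}. We consider only computably enumerable languages $L\subseteq\Sigma^+$ such that
\begin{equation}\label{eq:first}
 \text{in each word of $L$, the first letter of sheet $3$ is not a core letter.}
\end{equation}

Given $L$, take a tape automaton as in Proposition~\ref{prop:tape}. We define an environment $\chi_L$. Each site $g$ has four \Emph{slots} $(g,j)$, one in each sheet $j\in\{0,1,2,3\}$. A slot is vacant or holds a \Emph{cell}. A cell has a state in $Q$ and two fixed pointers, to its predecessor and its successor. Each pointer is $\bot$ or designates a slot at an adjacent site (possibly the same site). A cell in the slot $(g,j)$ is \Emph{sound} if
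\begin{enumerate}[label=(\alph*)]
\item each of its pointers other than $\bot$ designates a cell whose opposite pointer designates $(g,j)$;
\item its label is $\square$ if $j=0$, and is a letter of sheet $j$ otherwise;
\item if $j\neq0$, it has a predecessor, located at the site $gs^{-1}$, where $s$ is the step of its label;
\item if $j\in\{1,3\}$, its contacts are exactly the $s\in S$ for which $(gs,j)$ holds a cell.
\end{enumerate}
In one step of $\chi_L$, each sound cell for which $\delta$ is defined is updated by $\delta$, and all other cells are erased. Vacant slots stay vacant. A site $g$ is closed if $(g,3)$ holds a cell labelled by a core letter.

A CA is \Emph{built on $L$} if it is obtained from $\chi_L$ by adding components to the sites and cells, and possibly further reasons to erase a cell. For such a CA, $N_\infty(y)$ denotes the set of sites that are closed throughout the orbit of $y$. A cell is \Emph{permanent} if it is never erased. By~(a), the pointers of a permanent cell lead to permanent cells. The permanent cells are thus arranged into disjoint \Emph{permanent tapes}, each of which is an immortal segment, an immortal cycle, or infinite. Proposition~\ref{prop:tape} gives the following.

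\begin{observation}\label{obs:tapes}
In a CA built on $L$, every finite permanent tape that is not contained in sheet $0$ is a segment labelled $\square^mu$ with $u\in L$.
\end{observation}

The next lemma says that, from inside an obstacle, one can read where the obstacle ends.

\begin{lemma}[Locating a site that is not closed]\label{lem:anchor}
Let $\varphi$ be built on $L$. For every configuration $x$, there is a site $g$ such that $g\notin N_\infty(y)$ for every $y\in C(x,\{e\},\varphi)$ whose permanent tapes are all finite.
\end{lemma}

\begin{proof}
Whether $e\in N_\infty(y)$ can be read from the trace of $y$ on $\{e\}$. So if $e\notin N_\infty(x)$, we take $g=e$. Otherwise, for each $y$ as in the statement, the cell in $(e,3)$ is permanent. It carries a letter $u_i$ of a word $u\in L$, by Observation~\ref{obs:tapes}. By Proposition~\ref{prop:tape}(iii), the prefix $u_1\cdots u_i$ does not depend on $y$. Let $s_1,\dots,s_i$ be its steps and $u_j$ its first letter of sheet~$3$. By~(c), this letter sits at $g\isdef(s_{j+1}\cdots s_i)^{-1}$. By~\eqref{eq:first}, that site is not closed.
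\end{proof}

In one-ended groups, the obstacles will have the following shape.

\begin{definition}
A \Emph{shield} is a finite self-avoiding path $P$, split into a non-empty initial part $W$ and a non-empty terminal part $K$, such that $KS\subseteq P$. We call $W$ the \Emph{wall} and $K$ the \Emph{core}.
\end{definition}

\begin{lemma}[Large shields]\label{lem:shield}
If $\GG$ is one-ended, every $F\Subset\GG$ is contained in the core $K$ of a shield such that $\GG\setminus K$ is connected.
\end{lemma}

\begin{proof}
Remove from $\GG$ an $S_0$-ball containing $F$, and let $K$ be the complement of the infinite $S_0$-component that remains. Then $K$ is finite, and both $K$ and $\GG\setminus K$ are $S_0$-connected. Choose a finite $S_0$-connected set $W$ with $KS\setminus K\subseteq W\subseteq\GG\setminus K$, and adjacent sites $g\in W$ and $h\in K$. By Theorem~\ref{thm:cube}, we can list $W$ as a path ending at $g$, and then $K$ as a path starting at~$h$.
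\end{proof}

\subsection{The recursively presented case}

\begin{proposition}[Null stability sets]\label{prop:rp}
The conclusion of Theorem~\ref{thm:main2} holds if $\GG$ is one-ended and recursively presented, and also if $\GG=\FF_2$.
\end{proposition}

\begin{proof}
For a word $u$ with steps $s_1,\dots,s_n$, let $p_i\isdef s_1\cdots s_i$. Let $P(u)$ be the set of all the $p_i$, and $K(u)$ the set of those for which $u_i$ is a core letter. The language $L$ consists of the words $u$ whose letters are all of sheet~$3$, whose first letter is not a core letter, and which satisfy the following condition.
\begin{itemize}
\item If $\GG$ is one-ended: the core letters form a non-empty suffix, and $K(u)S\subseteq P(u)$.
\item If $\GG=\FF_2$, with $S_0$ consisting of $e$, two free generators and their inverses: the set $K(u)$ is $S_0$-connected, and $K(u)S_0\subseteq P(u)$.
\end{itemize}
In the first case, the inclusion is witnessed by finitely many equalities $p_is=p_j$ in $\GG$, so $L$ is computably enumerable. In the second case, $L$ is decidable. Let $\varphi$ be the sandpile over $\chi_L$.

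\emph{The CA is not sensitive.} Given $F\Subset\GG$, we find a self-avoiding path $P$ of the required shape whose core $K$ contains $F$. In the one-ended case we use Lemma~\ref{lem:shield}. In the free case we take an $S_0$-ball $K$ and list $KS_0$ starting outside $K$, using Theorem~\ref{thm:cube}. Let $u\in L$ record the steps, contacts and core of $P$, with first step $e$, and take an immortal segment labelled $\square^mu$. Lay its letters along $P$ in sheet~$3$. Lay its other cells in sheet~$0$, along a self-avoiding path that ends at the first site of $P$. Make all other slots vacant at the sites adjacent to the tape. The tape is then permanent, and its evolution does not depend on the rest of the configuration. The heights on $K$ vanish from time $1$ on. Fixing also the drives and initial heights on $K$, we get a pattern that blocks $F$.

\emph{The obstacles enclose nothing.} Let $Y$ be the set of configurations whose permanent tapes are all finite. We claim that
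\begin{equation}\label{eq:escape}
 y\in Y\ \text{ and }\ g\notin N_\infty(y)\quad\Longrightarrow\quad y\in I_g\;.
\end{equation}
By Observation~\ref{obs:tapes}, the permanent cells of sheet $3$ form pairwise disjoint paths $P_i$ of the required shape, and $N_\infty(y)$ is the union of their cores $K_i$.

In the one-ended case, the $P_i$ are shields. Follow a ray from $g$. Each time it enters $N_\infty(y)$, it enters some $K_i$ from the wall of $P_i$, and it leaves $K_i$ into the same wall after finitely many steps. This wall is connected and avoids $N_\infty(y)$. Hence infinitely many sites of the ray lie in the component of $g$.

In the free case, a site outside $N_\infty(y)$ that is $S_0$-adjacent to $K_i$ lies in $P_i$. It is therefore $S_0$-adjacent to at most one core. As that core is a subtree, it is $S_0$-adjacent to at most one of its sites. So $\GG\setminus N_\infty(y)$ spans a forest with all degrees at least $3$, whose components are infinite. This proves~\eqref{eq:escape}.

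\emph{Conclusion.} Let $\mu$ have finite energy. Follow the successor pointers from a given slot of the initial configuration, revealing each site when it is first reached. Each new site has conditional probability at least $\eta$ of having four vacant slots. Almost surely, then, only finitely many sites are reached. The same holds for predecessors, so $\mu(Y)=1$.

Given $x$, let $g$ be as in Lemma~\ref{lem:anchor}. It does not depend on $\mu$. By~\eqref{eq:escape},
\[
 C(x,\{e,g\},\varphi)\cap Y\subseteq C(x,\{g\},\varphi)\cap I_g\;,
\]
and the right-hand side is null by Lemma~\ref{lem:null}.
\end{proof}

\section{\texorpdfstring{\Kurka}{Kurka}'s dichotomy}\label{sec:kurka}

In this section, $\GG$ is an arbitrary one-ended group. Its relations need not be computably enumerable, so we can no longer ask $L$ to recognize shields. We have the obstacles tested from outside instead.

\subsection{The automaton}

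Let $L$ be the decidable language of all words $v'cv$ such that
\begin{itemize}
\item $v$ consists of letters of sheet $3$, its core letters form a non-empty proper suffix, and each core letter has all of $S$ as contacts;
\item $v'$ is obtained from $v$ by changing the sheet of every letter to $1$;
\item $c$ consists of letters of sheet $2$.
\end{itemize}
The part $v'$ is the copy on which tests are made. We define a CA $\varphi$ built on $L$ by adding three components.

\paragraph{Messages.}
Each site is \Emph{idle}, or \Emph{active} in a state $(d,m)$ with $d\in S$ and $m\in S\cup\{\varnothing\}$. An active site $g$ with $m\neq\varnothing$ \Emph{holds the message} $m$ and sends it to $gd$. A site that is closed, or that does not receive exactly one message, becomes idle. Any other site receives a single message $m$ and is updated by
\[
 \text{idle}\longmapsto(m,\varnothing)\;,\qquad(d,m')\longmapsto(d,m)\;.
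\]
Thus the first message to arrive sets a direction, and the following ones are forwarded, as in source routing in communication networks. A site in the state $(e,\varnothing)$ is \Emph{knocking}.

\paragraph{Alarms.}
Each cell outside sheet $0$ has an \Emph{alarm} bit. The bit becomes $1$ if the successor of the cell has alarm bit $1$, or if the cell is in sheet $3$ and its site is knocking. Otherwise it becomes $0$.

\paragraph{Registers.}
Each cell in sheet $1$ has two registers $\xi,\xi'\in\ZZ/4\ZZ$. Call such a cell \emph{first} if it has no predecessor in sheet $1$, and \emph{last} if it has no successor in sheet $1$.
\begin{itemize}
\item A first cell adds $1$ to $\xi$ if its alarm bit is $1$ and $\xi'=\xi$, and otherwise keeps $\xi$. Any other cell copies $\xi$ from its predecessor.
\item A last cell copies its own $\xi$ into $\xi'$. Any other cell copies $\xi'$ from its successor.
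\item The cell in $(g,1)$ is erased if, for some $s\in S$, the slot $(gs,1)$ holds a cell whose $\xi$ differs from its own by $2$.
\end{itemize}
So a first cell waits for its value to come back before changing it again, as in Dijkstra's token ring~\cite{Dijkstra}.

\begin{proposition}[Not sensitive]\label{prop:notsensitive}
The CA $\varphi$ is not sensitive.
\end{proposition}

\begin{proof}
Given $F\Subset\GG$, take a shield $P=(p_1,\dots,p_n)$ with core $K\supseteq F$ as in Lemma~\ref{lem:shield}. Choose $h\in\GG$ with $hP\cap K=\varnothing$. Consider the following sequence of slots: $hP$ in sheet $1$, then a self-avoiding path in $\GG\setminus K$ from $hp_n$ to $p_1$ in sheet $2$, then $P$ in sheet $3$. Since $P$ and $hP$ have the same steps and contacts, this sequence is described by a word $u=v'cv\in L$, in which $v$ starts with the step $e$ and marks $K$ as the core.

Take an immortal segment labelled $\square^mu$ and lay its letters in these slots. Lay its other cells in sheet $0$, along a self-avoiding path in $\GG\setminus K$ ending at $hp_1$. Make all other slots vacant at the sites adjacent to the tape. Set all alarms and registers to $0$, and make the sites of $K$ idle. Consider any configuration with these features.

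Number the cells of the tape in sheet $1$ from $1$ to $n$, and consider the list
\[
 (\xi_1,\dots,\xi_n,\xi'_n,\dots,\xi'_1)\;.
\]
At each step the list shifts to the right. Its first entry is either repeated or increased by $1$, and it can be increased only when it equals the last entry. By induction, the list is always constant or of the form $(r+1,\dots,r+1,r,\dots,r)$. No two of its entries ever differ by $2$, whatever the alarms do. No other tape is adjacent to ours, so ours is permanent, and its $Q$-states do not depend on the rest of the configuration.

The sites of $K$ stay closed, hence idle. They hold only the final cells of the tape, so their alarm bits stay $0$. We have thus specified a pattern that blocks $K$.
\end{proof}

\subsection{Finite configurations}

A site is \Emph{blank} if it is idle and its four slots are vacant. A configuration is \Emph{finite} if all but finitely many sites are blank.

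\begin{lemma}[Settling]\label{lem:settle}
For every finite configuration $y$, there are a time $T$ and a set $J(y)\Subset\GG\setminus N_\infty(y)$ such that the following hold from time $T$ on.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No cell is erased.
\item The set of active sites is $J(y)$. Each of them holds a message and sends it into $J(y)$. In particular, no site is knocking.
\item All alarm bits are $0$. On each tape, all registers hold one constant value.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of cells and the number of messages never increase, so both are eventually constant. From then on no message is lost, so none is sent to an idle site, and no idle site becomes active. The set of active sites therefore decreases to a constant set $J(y)$. Each of its sites receives exactly one message at every step, and holds it at the next. This gives~(i) and~(ii).

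By Observation~\ref{obs:tapes}, the remaining cells outside sheet $0$ lie on segments with words in $L$. Without knocks, their alarm bits all become $0$. After that, the first cell in sheet $1$ of each tape keeps its value of $\xi$, and this value fills the registers of the tape.
\end{proof}

The \Emph{weight} of $y$ is the number of its permanent cells plus $\abs{J(y)}$. Note that $\abs{J(y)}$ is the eventual number of messages.

\begin{lemma}[Delivery]\label{lem:deliver}
Let $y$ be finite, let $T$ be as in Lemma~\ref{lem:settle}, and let $E\Subset\GG$. Let $(r_0,r_1,\dots)$ be a ray that avoids $N_\infty(y)$, with $r_i\notin J(y)$ for $i\geq1$. There are a finite configuration $y'\in[y_E]$ and a time $t>T$ such that $\varphi^t(y')$ is obtained from $\varphi^t(y)$ by a single change: the site $r_0$ is made knocking if $r_0\notin J(y)$, and idle if $r_0\in J(y)$.
\end{lemma}

\begin{proof}
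Put $d_0\isdef e$ and $d_i\isdef r_i^{-1}r_{i-1}\in S\setminus\{e\}$ for $i\geq1$. Let $\Pi_n$ be the train of $n$ messages in which
\[
 r_{n+j}\ \text{ is in the state }\ (d_{n+j},\,d_{n-1-j})\qquad\text{for }0\leq j<n\;.
\]
Suppose first that the train is alone and that $n\geq2$. In one step, $r_{n-1}$ takes the state $(d_{n-1},\varnothing)$, the other messages advance by one site, and $r_{2n-1}$ becomes idle. After a second step, the train is $\Pi_{n-1}$. At time $2n-2$ it is therefore $\Pi_1$, which consists of the site $r_1$ sending the message $e$ to $r_0$. At each time $t\leq2n-2$, the train occupies only sites $r_i$ with $i\geq n-\lceil t/2\rceil\geq1$, and none of them is knocking.

Let $D$ be the union of $E$ with the set of sites that are non-blank at some time in the orbit of $y$. It is finite by Lemma~\ref{lem:settle}. Choose $n>T+1$ such that $r_i\notin DS$ for all $i\geq n-T$. Let $y'$ be $y$ with $\Pi_n$ added.

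Up to time $T$, the train stays outside $DS$. From time $T$ on, in the orbit of $y$, the sites $r_i$ with $i\geq1$ are idle, are not closed, and receive no messages. By induction on $t\leq2n-2$, the configuration $\varphi^t(y')$ is therefore $\varphi^t(y)$ with the freely moving train added.

At time $2n-1$, the site $r_1$ becomes idle. If $r_0\notin J(y)$, then $r_0$ was idle and receives only the message $e$, so it starts knocking. If $r_0\in J(y)$, then it receives two messages and becomes idle.
\end{proof}

\subsection{Absence of equicontinuity points}

We now show that deliveries can remove everything that stands in the way of a signal.

\begin{lemma}[Clearing]\label{lem:clear}
Let $y$ have minimal weight among the finite configurations extending a given pattern. Then $J(y)=\varnothing$, and all components of $\GG\setminus N_\infty(y)$ are infinite.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:deliver} with $E$ the domain of the pattern. Let $X$ be the union of the infinite components of $\GG\setminus N_\infty(y)$. It is non-empty, since $N_\infty(y)$ is finite. Call a permanent tape \Emph{exposed} if it has a cell in sheet $3$ at a site of $X$.

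\emph{Step 1: $J(y)\cap X=\varnothing$.} Otherwise, take a ray in $X$ that starts in $J(y)$, and discard what precedes its last site in $J(y)$. Lemma~\ref{lem:deliver} gives a configuration that, at some time, has just the permanent cells of $y$ and $\abs{J(y)}-1$ messages. Its weight is smaller than that of $y$, a contradiction.

\emph{Step 2: if $\tau$ is exposed, no cell of $\tau$ in sheet $1$ is adjacent to a cell in sheet $1$ of another permanent tape $\tau'$.} Suppose the contrary. Let $g\in X$ be the site of a cell of $\tau$ in sheet $3$. By Step~1, we can apply Lemma~\ref{lem:deliver} to a ray in $X$ from $g$. In the orbit of the resulting configuration $y_1$, the site $g$ knocks once, after everything has settled, and then becomes idle. The knock sets the alarm bit in the slot $(g,3)$ and no other. This alarm travels back along $\tau$ to its first cell in sheet $1$, which adds $1$ to its register~$\xi$.

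The messages in $J(y)$ are unaffected. No further cell is erased, since $y_1$ would otherwise have smaller weight than $y$. So $y_1$ again has minimal weight, with the same permanent cells and with $J(y_1)=J(y)$. The eventual value of the registers has increased by $1$ on $\tau$ and is unchanged on $\tau'$. After at most three such deliveries, the two eventual values differ by $2$. A cell of $\tau$ is then erased, a contradiction.

\emph{Step 3: if $\tau$ is exposed, its part $P=(p_1,\dots,p_n)$ in sheet $3$ is a shield, and every cell in sheet $3$ adjacent to $P$ belongs to $\tau$.} By Observation~\ref{obs:tapes}, the word of $\tau$ has the form $v'cv\in L$. Since $v'$ and $v$ have the same steps, the part of $\tau$ in sheet $1$ is $hP$ for some $h\in\GG$. Let $s$ be a contact of $v_i$. It is also a contact of $v'_i$. By~(d), the slot $(hp_is,1)$ holds a cell at all times, and this cell belongs to $\tau$ by Step~2. Thus $hp_is\in hP$. We have shown that
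\[
 p_is\in P\qquad\text{for every contact $s$ of $v_i$.}
\]
Core letters have all of $S$ as contacts, so $P$ is a shield. The second assertion follows from~(d) in sheet~$3$.

\emph{Step 4: conclusion.} Let $X'$ be the union of $X$ with the cores of the exposed tapes. We check that $X'S\subseteq X'$. The wall of an exposed tape is connected, avoids $N_\infty(y)$ and meets $X$, so it lies in $X$. Hence all sites adjacent to the core of that tape lie in $X'$.

Now let $g\in X$ be adjacent to $g'\notin X$. Then $g'\in N_\infty(y)$, so $(g',3)$ holds a permanent cell with a core letter. By Observation~\ref{obs:tapes}, this letter has all of $S$ as contacts. Hence $(g,3)$ holds a permanent cell, whose tape is exposed. By Step~3, $g'$ lies in the core of that tape.

It follows that $X'=\GG$, and so $X=\GG\setminus N_\infty(y)$. Step~1 now gives $J(y)=\varnothing$.
\end{proof}

\begin{proposition}[No equicontinuity points]\label{prop:noeq}
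The CA $\varphi$ has no equicontinuity points.
\end{proposition}

\begin{proof}
Let $x$ be a configuration, and let $g$ be as in Lemma~\ref{lem:anchor}. Suppose that a restriction $x_E$ blocks $\{e,g\}$. Take a finite configuration $y\in[x_E]$ of minimal weight. Since $y\in C(x,\{e\},\varphi)$, we have $g\notin N_\infty(y)$. By Lemma~\ref{lem:clear}, we have $J(y)=\varnothing$, and some ray from $g$ avoids $N_\infty(y)$. Lemma~\ref{lem:deliver} then gives $y'\in[x_E]$ and a time at which $g$ is knocking in the orbit of $y'$ but idle in the orbit of $y$. This contradicts the choice of $E$.
\end{proof}

\section{The dichotomies for countable groups}\label{sec:countable}

Let $\HH$ be a subgroup of a countable group $\GG$. The local rule of a CA $\varphi$ on $\HH$ defines an \Emph{induced} CA $\varphi^\GG$ on $\GG$. The reduction below is the one used in~\cite[Section~5]{BGT} and in~\cite{AT}.

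\begin{lemma}[Induced CA]\label{lem:induce}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi^\GG$ is sensitive if and only if $\varphi$ is.
\item If $\varphi$ is almost equicontinuous, so is $\varphi^\GG$. If $\varphi$ has no equicontinuity points, neither has $\varphi^\GG$.
\item If $\mu$ has marginal $\mu_\HH$ on $A^\HH$, then $\mu\big(C(x,F,\varphi^\GG)\big)=\mu_\HH\big(C(x_\HH,F,\varphi)\big)$ for all $x\in A^\GG$ and $F\Subset\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
The CA $\varphi^\GG$ is a product of copies of $\varphi$, one on each left coset of $\HH$. This gives~(iii). It also shows that a pattern blocks $F\Subset\GG$ exactly when its restriction to each coset blocks the part of $F$ in that coset. As $F$ meets finitely many cosets, (i) follows. Likewise, a configuration is an equicontinuity point exactly when its restrictions to all cosets are. A countable product of residual sets is residual, which gives~(ii).
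\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By Theorem~\ref{thm:ends}, $\GG$ contains $\FF_2$ or a one-ended recursively presented group. Take the CA of Proposition~\ref{prop:rp} on that subgroup, and apply Lemma~\ref{lem:induce}(i) and~(iii). The last assertion follows with Observation~\ref{obs:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\HH\leq\GG$ be finitely generated and not virtually cyclic. If $\HH$ is one-ended, Propositions~\ref{prop:notsensitive} and~\ref{prop:noeq} give a non-sensitive CA on $\HH$ without equicontinuity points. Otherwise $\HH$ contains $\FF_2$, which carries such a CA by~\cite{AT}, or by Proposition~\ref{prop:rp} and Observation~\ref{obs:support}. In both cases, Lemma~\ref{lem:induce} gives a non-sensitive CA $\varphi_1$ on $\GG$ without equicontinuity points.

By Proposition~\ref{prop:bricks} for $\HH$ and Lemma~\ref{lem:induce}, there is also a non-sensitive CA $\varphi_2$ on $\GG$ that is not equicontinuous with respect to any fully supported Bernoulli measure.

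Let $\varphi\isdef\varphi_1\times\varphi_2$, on the product of the two alphabets. Patterns that block $F$ for the two factors can be extended to a common domain and paired. So $\varphi$ is not sensitive. An equicontinuity point of $\varphi$ would project to one of $\varphi_1$, so there is none.

Let $\mu$ be a fully supported Bernoulli measure over the product alphabet. By Observation~\ref{obs:support}, $\varphi$ is not $\mu$-sensitive. The second marginal $\mu_2$ is a fully supported Bernoulli measure, and
\[
 \mu\big(C((x_1,x_2),F,\varphi)\big)\leq\mu_2\big(C(x_2,F,\varphi_2)\big)\;.
\]
As $\varphi_2$ is not $\mu_2$-equicontinuous, $\varphi$ is not $\mu$-equicontinuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, \Kurka's dichotomy fails unless $\GG$ is locally virtually cyclic. For the converse we follow~\cite{Kurka,AT}. Every CA is induced from the subgroup $\HH$ generated by its neighbourhood $V$. By Lemma~\ref{lem:induce}, it suffices to show that a non-sensitive CA on a virtually cyclic group $\HH$ is almost equicontinuous. This is clear if $\HH$ is finite.

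Otherwise, let $\langle h\rangle\cong\ZZ$ have finite index in $\HH$, and let $R$ be a set of representatives of its right cosets. Define $\pi(h^nr)\isdef n$ for $r\in R$. There is an $\ell$ such that $\abs{\pi(gv)-\pi(g)}\leq\ell$ for all $g\in\HH$ and $v\in V$. Take a pattern that blocks the slab $\pi^{-1}([0,\ell])$. A residual set of configurations contain its translates by $h^n$ for arbitrarily large positive and negative $n$. The evolution of the finite region between two slabs is determined by its initial content and by the traces on the slabs. All these configurations are therefore equicontinuity points.

The last assertion of the corollary follows from Theorem~\ref{thm:BGT}.
\end{proof}

\section{Further remarks and questions}

\subsection{Equicontinuity points with respect to a measure}

Theorem~\ref{thm:main2} answers the first question of~\cite[Section~6.4]{BGT} for the groups it covers, and its proof uses no percolation theory. We have not been able to remove the hypothesis of recursive presentability. The trains of Lemma~\ref{lem:deliver} are chosen for the occasion, and we do not know how to extract such tests from a random configuration.

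\begin{question}
Does the conclusion of Theorem~\ref{thm:main2} hold for every countable group that is not locally virtually cyclic?
\end{question}

\subsection{Small alphabets and reversibility}

Our alphabets are large and depend on the group. Our automata are also irreversible, since cells are erased and messages are destroyed.

\begin{question}
Can the CA in Theorem~\ref{thm:main} be chosen with two symbols? Can it be chosen reversible?
\end{question}

\end{document}
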